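\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\sD}{\mathscr D}
\newcommand{\sW}{\mathscr W}
\newcommand{\Err}{\operatorname{Err}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

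\title[Polynomial progressions with dependent shifts]{On multidimensional polynomial progressions with linearly dependent shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We count progressions $x,x+P_1(t),\dots,x+P_m(t)$ in $\F_p^k$ whose shifts may satisfy arbitrary linear relations. Divide the shifts into blocks, and write the shifts in each block as linear images of one polynomial curve. Suppose that these curves satisfy no polynomial relation in which each curve enters separately, with degree at most the size of its block. We prove that the count then equals that of the corresponding linear configuration up to $O(\exp(-(\log p)^c))$, uniformly in the coefficients. The condition is necessary for this to hold for all linear images. When all blocks have size one, we recover a theorem of He and Shao together with its power saving.
\end{abstract}
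\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime, and let $P=(P_1,\dots,P_m)$ consist of vector polynomials in $\F_p[t]^k$ of degree at most $d$ that vanish at $0$. The progressions $x,x+P_1(t),\dots,x+P_m(t)$ are counted by
\[
 \Lambda_P(f_0,\dots,f_m)=\E_{x\in\F_p^k}\E_{t\in\F_p}f_0(x)\prod_{i=1}^mf_i(x+P_i(t)).
\]
Let $W_i\subset\F_p[t]$ be the span of the coordinates of $P_i$. He and Shao \cite[Theorem~1.1]{HS} evaluated $\Lambda_P$ with error $O(p^{-c})$ when the sum $W_1+\dots+W_m$ is direct. This hypothesis excludes every configuration that contains a three-term arithmetic progression, a corner or a parallelogram. Our aim is to allow linear relations of any kind between the shifts.

\subsection{Main results}
Fix a partition $\{1,\dots,m\}=I_1\cup\dots\cup I_r$ into nonempty \emph{blocks}. Put $m_b=|I_b|$, and write $b(i)=b$ if $i\in I_b$. For each block choose $q_b\in\F_p[t]^{n_b}$ of degree at most $d$, with $q_b(0)=0$ and linearly independent coordinates, such that
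\begin{equation}\label{eq:blocks}
 P_i(t)=L_iq_b(t)\qquad(i\in I_b)
\end{equation}
for some linear maps $L_i$ from $H_b=\F_p^{n_b}$ to $\F_p^k$. Any basis of $\sum_{i\in I_b}W_i$ can serve as the coordinates of $q_b$. Set $H=H_1\oplus\dots\oplus H_r$ and $q=(q_1,\dots,q_r)$. The expected main term is the linear count
\[
 M_P(f_0,\dots,f_m)=\E_{x\in\F_p^k}\E_{v\in H}f_0(x)\prod_{i=1}^mf_i(x+L_iv_{b(i)}).
\]

\begin{theorem}\label{thm:main}
Suppose that, for polynomials $R_b$ on $H_b$ with $R_b(0)=0$ and $\deg R_b\le m_b$,
\begin{equation}\label{eq:indep}
 \sum_{b=1}^rR_b(q_b(t))=0\ \text{ in }\F_p[t]\quad\Longrightarrow\quad R_1=\dots=R_r=0.
\end{equation}
Then there is $c=c(m,d)>0$ such that all $1$-bounded $f_0,\dots,f_m:\F_p^k\to\C$ satisfy
\[
 \Lambda_P(f_0,\dots,f_m)=M_P(f_0,\dots,f_m)+O_{m,d}\bigl(\exp(-(\log p)^c)\bigr).
\]
The error is $O_{m,d}(p^{-c})$ if all blocks have size one, apart from at most one block with $q_b(t)=t$.
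\end{theorem}

If all blocks have size one and $q_i$ is a basis of $W_i$, then \eqref{eq:indep} says that $W_1+\dots+W_m$ is direct, and $M_P$ is the main term in \cite{HS}. So Theorem~\ref{thm:main} contains the theorem of He and Shao. In general nothing is assumed about the maps $L_i$. With a single block, \eqref{eq:indep} says only that the curve $q$ lies on no hypersurface of degree at most $m$. Hence \emph{every} linear configuration $x,x+L_1v,\dots,x+L_mv$ has asymptotically the same count when $v$ is confined to the curve $(t,t^{m+1},t^{(m+1)^2},\dots)$. Two small cases are the rectangles
\[
 (x,y),\quad(x+t,y),\quad(x,y+t^4),\quad(x+t,y+t^4)
\]
in $\F_p^2$, and the corners $(x,y),(x+q(t),y),(x,y+q(t))$ in $\F_p^2\times\F_p^2$ with $q(t)=(t,t^3)$.

We deduce Theorem~\ref{thm:main} from a result that has polynomial bounds and no independence hypothesis. A \emph{dual function of degree $a$} on $H_b$ is a function
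\[
 \chi(v)=\E_{h\in H_b^{a+1}}\prod_{\omega\in\{0,1\}^{a+1}\setminus\{0\}}g_\omega(v+\omega\cdot h)
\]
with all $g_\omega$ $1$-bounded. Define
\[
 \eta(q)=\sup\Bigl|\E_{t\in\F_p}\prod_{b=1}^r\chi_b(q_b(t))-\prod_{b=1}^r\E_{v\in H_b}\chi_b(v)\Bigr|,
\]
where $\chi_b$ runs over the dual functions of degree $m_b$. Let $\Err(q)$ be the supremum of $|\Lambda_P-M_P|$ over all dimensions $k$, all maps $L_i$ in \eqref{eq:blocks} and all $1$-bounded $f_i$.

\begin{theorem}\label{thm:equiv}
There is $c=c(m,d)>0$ such that, for every $q$,
\[
 \eta(q)\le\Err(q)\ll_{m,d}\eta(q)^c+p^{-c}.
\]
\end{theorem}

A polynomial phase of degree at most $m_b$ is a dual function of degree $m_b$. So if \eqref{eq:indep} fails, then $\Err(q)\ge\eta(q)\ge1-o(1)$ as $p\to\infty$. Thus \eqref{eq:indep} is necessary and sufficient for the counting formula to hold for all choices of the $L_i$.

The counting formula transfers bounds from the linear multidimensional Szemer\'edi theorem \cite{FuK}. Let $N_s(\delta)$ be the least $N$ such that every subset of $\{1,\dots,N\}^s$ of density at least $\delta$ contains a corner $y,y+ne_1,\dots,y+ne_s$ with $n\ne0$.

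\begin{corollary}\label{cor:sz}
Assume \eqref{eq:indep}, and let $s=\max_bm_b$. There is $C=C(m,d)$ with the following property. If $A\subset\F_p^k$ has density $\delta>0$, $N=N_s(\delta/(4m))$ and $\log p\ge(C\log N)^C$, then
\[
 \#\{(x,t):x,x+P_1(t),\dots,x+P_m(t)\in A\}\ge N^{-C}p^{k+1}.
\]
\end{corollary}

By \cite{JLLOS}, $\log N_2(\delta)\ll\log^{O(1)}(2/\delta)$. For blocks of size at most two and large $p$, density $\exp(-(\log p)^c)$ therefore forces a progression with $t\ne0$. Behrend's construction \cite{Behrend} shows that in this generality only the value of $c$ can be improved.

We do not know whether \eqref{eq:indep} always gives a power saving. By Theorem~\ref{thm:equiv}, this is equivalent to $\eta(q)\ll p^{-c}$. Nor do we find the exact condition for each individual choice of the $L_i$. The natural candidate, following \cite{AS}, is that $P$ be \emph{transferable}: every identity $Q_0(x)+\sum_iQ_i(x+P_i(t))=0$, with polynomials $Q_i$ of degree less than $p$, remains true when $q(t)$ is replaced by a free variable $v\in H$. Under that weaker hypothesis the uniform power saving of \cite{HS} is false, and an error of the shape in Theorem~\ref{thm:main} is the most one can hope for.

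\begin{proposition}\label{prop:example}
For every large prime $p$ there are a transferable $P$, with one block and with $k,m,d$ independent of $p$, and $1$-bounded functions $f_i$ such that $|\Lambda_P-M_P|\ge\exp(-41\sqrt{\log p})$.
\end{proposition}

\subsection{Relation to prior works}
Polynomial progressions occur in dense sets by the theorem of Bergelson and Leibman \cite{BL}. Power-saving counts for progressions of any length were proved by Peluse \cite{Peluse} for linearly independent scalar polynomials, by Kuca \cite{Kuca} for such polynomials in prescribed directions, and by He and Shao \cite{HS} for vector polynomials. In our language, all blocks in these results have size one.

Dependent shifts have been studied mostly for $k=1$. Kuca \cite{KucaFurther} treated an arithmetic progression together with shifts of higher degree, and the last assertion of Theorem~\ref{thm:main} extends this to all dimensions. Leng \cite{LengPer} obtained quasipolynomial bounds for $x,x+P(t),x+Q(t),x+P(t)+Q(t)$. The closest result is due to Altman and Sawhney \cite{AS}. They compare the polynomial and linear counts for every fixed transferable family in $\Z[t]$, with error $\exp(-c(\log\log p)^c)$. For $k=1$ their hypothesis is weaker than ours. On the other hand, Theorem~\ref{thm:main} holds in every dimension, is uniform in the coefficients, and has one logarithm fewer. For corners whose side is a single scalar polynomial, see \cite{KKL,Wijaya}.

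\subsection{Proof sketch of Theorem \ref{thm:main}}
When $k=1$ the count is controlled by a Gowers norm, and one can replace each $f_i$ by a nilsequence, as in \cite{AS}. In higher dimensions only box norms along several subspaces are available, so this is not possible. We instead remove the functions $f_i$ one at a time, each time raising by one the degree of a weight built from dual functions. At the end only the weight is left, and its contribution is measured by $\eta(q)$.

This induction is modelled on those of \cite{Kuca,HS}, with weights in the role of eigenfunctions. It uses Bergelson's PET induction \cite{Bergelson}, the degree lowering of Peluse and Prendiville \cite{Peluse,PP}, and the transfer of control between functions introduced by Frantzikinakis and Kuca \cite{FK}. The absorption of invariant functions goes back to Tao \cite{Tao} and Austin \cite{Austin}. Two further steps make dependent shifts accessible. First, we separate a whole block from the rest of the configuration, which ensures that every surplus direction in the controlling norm can later be removed. Second, we lower the degree of a box norm without passing to Fourier coefficients. The resulting proof of Theorem~\ref{thm:equiv} is elementary.

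To bound $\eta(q)$ we quote the inverse theorem of Leng, Sah and Sawhney \cite{LSS} and Leng's equidistribution theory \cite{Leng,LengPer}. We combine them with two devices of Manners, stashing \cite{MannersCS} and periodization \cite{MannersPer}.

\subsection*{Notation}
Averages are normalized, $\cC$ is complex conjugation, $e_p(u)=\exp(2\pi iu/p)$, and $1$-bounded means bounded by $1$ in modulus. Constants may depend on $m$ and $d$, and we may assume that $p$ is large in terms of them. Put $\varepsilon=\eta(q)+1/p$. For bounded nonnegative quantities,
\[
 A\lesssim B\quad\text{means}\quad A\le C(B+\varepsilon)^c\ \text{ for constants }C>0,\ 0<c\le1.
\]
This relation may be chained a bounded number of times, and by Jensen's inequality it is preserved under averaging. Note that $A\lesssim0$ means $A\ll\varepsilon^c$.

\section{Proof outline}\label{sec:outline}

If the values of $q$ do not span $H$, then a linear phase shows that $\eta(q)\ge1$, and the upper bound in Theorem~\ref{thm:equiv} is trivial. In proving that bound we therefore assume that they span $H$.

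\subsection{Counting operators and induction setup}
We work in the space $G=\bigoplus_{j=1}^mH_{b(j)}$, which has dimension at most $md$. Let $\iota_j:H\to G$ place $v_{b(j)}$ in the $j$th coordinate. For $J\subset\{1,\dots,m\}$ write
\[
 J_b=J\cap I_b,\qquad a_b=m_b-|J_b|.
\]

\begin{definition}
Let $\sW_J$ be the convex hull of the products $\prod_b\chi_b(v_b)$, where $\chi_b$ is a dual function of degree $a_b$ on $H_b$. A \emph{weight for $J$} is a function $w:G\times H\to\C$ with $w(x,\cdot)\in\sW_J$ for every $x$.
\end{definition}

The dependence of a weight on $x$ is arbitrary. For a weight $w$ and $1$-bounded functions $f=(f_j)_{j\in J}$ on $G$, put
\[
 \Lambda_J(w;f)=\E_{x,t}\,w(x,q(t))\prod_{j\in J}f_j(x+\iota_jq(t)),\qquad
 M_J(w;f)=\E_{x,v}\,w(x,v)\prod_{j\in J}f_j(x+\iota_jv).
\]
All estimates below are uniform over such $w$ and $f$.

\begin{theorem}\label{thm:weighted}
For every $J$ we have $|\Lambda_J(w;f)-M_J(w;f)|\lesssim0$.
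\end{theorem}

The theorem for a given $J$ implies that, for any finite $\F_p$-vector space $G'$, any linear maps $L_j:H_{b(j)}\to G'$ and any $1$-bounded functions on $G'$,
\begin{equation}\label{eq:lift}
 \Bigl|\E_{y,t}f_0(y)\prod_{j\in J}f_j(y+L_jq_{b(j)}(t))-\E_{y,v}f_0(y)\prod_{j\in J}f_j(y+L_jv_{b(j)})\Bigr|\lesssim0.
\end{equation}
To see this, apply it to the functions $x\mapsto f_j(y+\sum_{i\in J}L_ix_i)$, with the one for $j=0$ as the weight, and average over $y\in G'$. The case $J=\{1,\dots,m\}$ is the upper bound in Theorem~\ref{thm:equiv}.

We prove Theorem~\ref{thm:weighted} by induction on $|J|$. For $J=\emptyset$ the difference is at most $\eta(q)$ by definition. \emph{In the next three propositions, $J$ is nonempty and Theorem~\ref{thm:weighted} is assumed for all proper subsets of $J$.}

\subsection{Initial control by higher-order norms}
For distinct $i,j\in J_b$ define subspaces of $G$ by
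\[
 V_j=\iota_jH,\qquad V_{ij}=(\iota_i-\iota_j)H.
\]
Let $\cH_j$ be the list consisting of $a_b+1$ copies of $V_j$ and one copy of $V_{ij}$ for each $i\in J_b\setminus\{j\}$. The box norm along $\cH_j$, defined in Section~\ref{sec:prelim}, controls the linear count (Lemma~\ref{lem:linear}). For the polynomial count we first need some additional directions.

\begin{proposition}[Box norm control]\label{prop:initial}
Suppose that $J_b\ne\emptyset$. There is a list $\cB$ of $O(1)$ spaces from $\{V_i:i\in J_b\}$ such that
\[
 |\Lambda_J(w;f)|\lesssim\|f_j\|_{\cB,\cH_j}\qquad\text{for every }j\in J_b.
\]
\end{proposition}

It is essential that no $V_{ij}$ occurs in $\cB$. The proof is in Section~\ref{sec:pet}.

\subsection{Counting with a dual factor}
Let $\sD(\cB)$ denote the convex hull of the dual functions along a list $\cB$, also defined in Section~\ref{sec:prelim}. Section~\ref{sec:dual} settles the case in which one function is of this kind.

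\begin{proposition}\label{prop:dual}
If $f_j\in\sD(\cH_j,V_j)$ for some $j\in J$, then $|\Lambda_J(w;f)-M_J(w;f)|\lesssim0$.
\end{proposition}

\subsection{Degree lowering}
For $j\in J$ put
\[
 D_j(x)=\E_t\,w(x-\iota_jq(t),q(t))\prod_{i\in J\setminus\{j\}}f_i(x+(\iota_i-\iota_j)q(t)),
\]
so that $\Lambda_J(w;f)=\E f_jD_j$. The spare copy of $V_j$ in Proposition~\ref{prop:dual} lets us delete the entries of $\cB$ in Proposition~\ref{prop:initial} one by one.

\begin{proposition}\label{prop:lower}
For every $j\in J$ we have $\|D_j\|_2\lesssim\|D_j\|_{\cH_j}$.
\end{proposition}

Section~\ref{sec:lower} proves this and closes the induction.

\subsection{Equidistribution of the curve}
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:equiv} and the next estimate, which is proved in Section~\ref{sec:nil}.

\begin{proposition}\label{prop:eta}
If \eqref{eq:indep} holds, then $\eta(q)\ll\exp(-(\log p)^c)$. In the case described at the end of Theorem~\ref{thm:main}, $\eta(q)\ll p^{-c}$.
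\end{proposition}

Corollary~\ref{cor:sz} and Proposition~\ref{prop:example} are proved in Section~\ref{sec:last}.

\section{Preliminaries}\label{sec:prelim}

In Lemmas~\ref{lem:dualclass}--\ref{lem:exchange}, $G$ may be any finite $\F_p$-vector space. All lists have bounded length.

\subsection{Box norms and dual functions}
For a list $\cB=(B_1,\dots,B_n)$ of subspaces, $h\in\cB$ means $h\in B_1\times\dots\times B_n$, and $\cB^{\times s}$ is the list repeated $s$ times. Put $\Delta_hf(x)=\prod_{\omega\in\{0,1\}^n}\cC^{|\omega|}f(x+\omega\cdot h)$. For $n\ge1$ define
\[
 \|f\|_\cB^{2^n}=\E_x\E_{h\in\cB}\Delta_hf(x),\qquad
 \cD_\cB f(x)=\E_{h\in\cB}\prod_{\omega\ne0}\cC^{|\omega|}f(x+\omega\cdot h),
\]
so that $\|f\|_\cB^{2^n}=\E f\cD_\cB f$. We use the standard properties of these seminorms \cite[Section~2]{Kuca}. They dominate $|\E f|$, do not depend on the order of the list, and do not decrease when the list is extended. For nonempty $\cE$,
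\begin{equation}\label{eq:recursion}
 \|f\|_{\cB,\cE}^{2^{|\cB|+|\cE|}}=\E_{h\in\cB}\|\Delta_hf\|_\cE^{2^{|\cE|}}.
\end{equation}
In particular $\E_{h\in\cB}\|\Delta_hf\|_\cE\le\|f\|_{\cB,\cE}$ when $f$ is $1$-bounded.

Let $\sD(\cB)$ be the convex hull of the functions $x\mapsto\E_{h\in\cB}\prod_{\omega\ne0}g_\omega(x+\omega\cdot h)$ with all $g_\omega$ $1$-bounded.

\begin{lemma}\label{lem:dualclass}
The class $\sD(\cB)$ contains the $1$-bounded constants, is closed under translation, conjugation and products, and grows when $\cB$ is extended. If $\psi\in\sD(\cB)$, then $|\E f\psi|\le\|f\|_\cB$.
\end{lemma}

\begin{proof}
In a product of two averages, over $h$ and over $h'$, substitute $h'=h+y$. For each fixed $y$ this gives a function of the required form. The inequality is the Gowers--Cauchy--Schwarz inequality, and the other claims are immediate.
\end{proof}

Consequently $\sW_J$ has the same closure properties, and it grows when $J$ shrinks. If $w$ is a weight, then so is $\Delta_hw$, the derivative being taken in $x$.

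\subsection{Cauchy--Schwarz lemmas}
Let $\cB$ have length $n$. Call a function $W_h(x)$ of $(x,h)\in G\times\cB$ \emph{degenerate} if it is a product of $1$-bounded functions, each independent of some $h_l$. For $h,h'\in\cB$, let $h^\omega_l$ be $h_l$ if $\omega_l=0$ and $h_l'$ if $\omega_l=1$. The following inequalities are standard; compare \cite{PP} and \cite[Lemmas~3.4 and~3.5]{HS}.

\begin{lemma}\label{lem:cs}
Let $f$, $g_z$ and $u_h$ be $1$-bounded, where $z$ runs over a finite set, and put $D=\E_zg_z$.
\begin{enumerate}
\item If $n\ge1$ and $W_h$ is degenerate, then $|\E_{x,h}\Delta_hf(x)W_h(x)|\le\|f\|_\cB$.
\item With $U_{h,h'}(x)=\prod_\omega\cC^{|\omega|}u_{h^\omega}(x-\sum_lh_l')$, we have
\[
 |\E_{x,h}\Delta_hD(x)u_h(x)|^{2^n}\le\E_{h,h'}\bigl|\E_{x,z}U_{h,h'}(x)\Delta_{h-h'}g_z(x)\bigr|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For degenerate $W_h$, one application of Cauchy--Schwarz for each $h_l$ gives
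\[
 |\E_hA(h)W_h(x)|^{2^n}\le\E_{h,h'}\prod_\omega\cC^{|\omega|}A(h^\omega).
\]
In $\Delta_h$, the factors with $\omega\ne(1,\dots,1)$ form a degenerate function. For (1) take $A(h)=\cC^nf(x+\sum_lh_l)$, and for (2) take $A(h)=u_h(x)\cC^ng_z(x+\sum_lh_l)$. Average over $x$ and $z$ using H\"older's inequality, and translate $x$ by $-\sum_lh'_l$.
\end{proof}

The next lemma is our tool for lowering degrees.

\begin{lemma}\label{lem:exchange}
Let $D=\E_zg_z$ be as above. Let $\cB$ be a possibly empty list, $\cH$ a nonempty list and $V$ a subspace. Let $\cE$ be either $(V)$ or $(\cH,V)$. There are functions $U_{h,h'}\in\sD(\cE)$, for $h,h'\in\cB$, such that
\begin{gather}
 \|D\|_{\cB,\cE}\lesssim\E_{h,h'}\bigl|\E_{x,z}U_{h,h'}(x)\Delta_{h-h'}g_z(x)\bigr|,\label{eq:ex1}\\
 \E_{h,h'}\|U_{h,h'}\|_\cH\lesssim\|D\|_{\cB,\cH}.\label{eq:ex2}
\end{gather}
\end{lemma}

\begin{proof}
Take $u_h=\cD_\cE(\Delta_hD)$ in Lemma~\ref{lem:cs}(2). Then $U_{h,h'}\in\sD(\cE)$ by Lemma~\ref{lem:dualclass}, and \eqref{eq:ex1} follows from \eqref{eq:recursion}.

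We next show that all $1$-bounded $\phi$ and $W$ satisfy
\begin{equation}\label{eq:undo}
 \|W\cD_\cE\phi\|_\cH\lesssim\E_{a\in V}\|W\,\overline{\phi(\cdot+a)}\|_\cH.
\end{equation}
For $\cE=(V)$ this is the triangle inequality. For $\cE=(\cH,V)$ we have $\cD_\cE\phi=\E_{a\in V}\overline{\phi(\cdot+a)}\,\cD_\cH(\Delta_a\phi)$. Writing $\psi=\cD_\cH(W\cD_\cE\phi)$, we get
\[
 \|W\cD_\cE\phi\|_\cH^{2^{|\cH|}}=\E_{a\in V}\E_x\,W(x)\overline{\phi(x+a)}\cdot\psi(x)\cD_\cH(\Delta_a\phi)(x).
\]
Since $\psi\cD_\cH(\Delta_a\phi)\in\sD(\cH)$, Lemma~\ref{lem:dualclass} gives \eqref{eq:undo}.

If $\cB$ is empty, then \eqref{eq:ex2} is \eqref{eq:undo} with $W=1$. Otherwise fix $h'$. A translate of $U_{h,h'}$ equals $W_hu_h$, where $W_h$ is degenerate. For each $a\in V$, Lemma~\ref{lem:cs}(1) gives
\[
 \E_h\|W_h\,\overline{\Delta_hD(\cdot+a)}\|_\cH^{2^{|\cH|}}
 =\E_{y\in\cH}\E_{x,h}\Delta_h\Delta_yD(x)\,\overline{\Delta_yW_h(x-a)}
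 \le\E_{y\in\cH}\|\Delta_yD\|_\cB\le\|D\|_{\cB,\cH}.
\]
Together with \eqref{eq:undo} for $\phi=\Delta_hD$, this proves \eqref{eq:ex2}.
\end{proof}

\subsection{The linear count}
We return to the setting of Section~\ref{sec:outline}. If $j\in J_b$, $|J_b|\ge2$ and the $g_i$ are $1$-bounded, then
\begin{equation}\label{eq:corner}
 \Bigl|\E_{x,v}\prod_{i\in J_b}g_i(x+\iota_iv)\Bigr|\le\|g_j\|_{(V_{ij})_{i\in J_b\setminus\{j\}}}.
\end{equation}
Indeed, translating $x$ by $-\iota_iv$ and applying Cauchy--Schwarz removes $g_i$, and replaces each other $g_{i'}$ by $\Delta_{(\iota_{i'}-\iota_i)u}g_{i'}$, averaged over $u\in H$. We do this for every $i\ne j$.

\begin{lemma}\label{lem:linear}
For every $j\in J$ we have $|M_J(w;f)|\le\|f_j\|_{\cH_j}$.
\end{lemma}

\begin{proof}
Let $j\in J_b$. Fix $x$ and the $v_{b'}$ with $b'\ne b$. The factors from the other blocks are then constant, and $w$ lies in $\sD(H_b^{\times(a_b+1)})$ as a function of $v_b$. Lemma~\ref{lem:dualclass} and H\"older's inequality give
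\[
 |M_J(w;f)|^{2^{a_b+1}}\le\E_{y\in H_b^{a_b+1}}\E_{x,v}\prod_{i\in J_b}\Delta_{\iota_iy}f_i(x+\iota_iv).
\]
This is the claim if $|J_b|=1$. Otherwise apply \eqref{eq:corner} and \eqref{eq:recursion}.
\end{proof}

\subsection{Weights as counting operators}
Put $Y=\bigoplus_bH_b^{a_b+1}$, and for $0\le l\le a_b$ let $\kappa_{b,l}:H\to Y$ place $v_b$ in the coordinate $(b,l)$. If $\omega_l=1$, then $v_b+\omega\cdot y_b=\omega\cdot(y+\kappa_{b,l}v)_b$. Choosing one such $l$ for each $\omega\ne0$, we can write any product of dual functions of degrees $a_b$ as
\begin{equation}\label{eq:weightcount}
 \prod_b\chi_b(v_b)=\E_{y\in Y}\prod_b\prod_{l=0}^{a_b}g_{b,l}(y+\kappa_{b,l}v),
\end{equation}
where $g_{b,l}$ is $1$-bounded and depends only on the $b$th component of its argument.

Take $a_b=m_b$ and translate $y$ by $-\sum_b\kappa_{b,0}v$. The right side becomes $\E_yf_0(y)\prod_if_i(y+L_iv_{b(i)})$, where $f_0=\prod_bg_{b,0}$ and the maps in the $b$th block are $\kappa_{b,l}-\kappa_{b,0}$ for $1\le l\le m_b$. Hence $\eta(q)\le\Err(q)$ for every $q$, which is the lower bound in Theorem~\ref{thm:equiv}.

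\section{PET induction and separation of a block}\label{sec:pet}

Until the proof of Proposition~\ref{prop:initial}, $G$ and $T$ are arbitrary $\F_p$-vector spaces, and polynomials are polynomial maps $T\to G$. All functions are $1$-bounded. Constants may depend on the dimensions, the degrees, the number of polynomials and the lengths of given lists, and $p$ is large in terms of these. We write $V(Q)$ for the span of the vectors $Q(t)-Q(t')$.

\subsection{Removing factors}

\begin{lemma}[PET induction]\label{lem:pet}
Let $(Q_i)_{i\in I}$ be a nonempty family of polynomials. There are $1\le n=O(1)$, indices $i_1,\dots,i_n\in I$, and polynomials $S_\omega(t,h)$ for $\omega\in\{0,1\}^n$, such that all $\Theta:G\times T\to\C$ and $g_i:G\to\C$ satisfy
\[
 \Bigl|\E_{x,t}\Theta(x,t)\prod_{i\in I}g_i(x+Q_i(t))\Bigr|^{2^n}
 \le\E_{x,t}\E_{h\in T^n}\prod_\omega\cC^{|\omega|}\Theta(x+S_\omega(t,h),t+\omega\cdot h).
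\]
Here $S_0=0$, each $S_\omega$ is an integer combination of the polynomials $Q_i(t+\omega'\cdot h)$, and
\begin{equation}\label{eq:axis}
 S_\omega(t,h)=\omega_l\bigl(Q_{i_l}(t)-Q_{i_l}(t+h_l)\bigr)\quad\text{if }h_{l'}=0\text{ for all }l'\ne l.
\end{equation}
\end{lemma}

\begin{proof}
For a polynomial $R$ and $u\in T$, put $\tau_{R,u}(x,t)=(x+R(t)-R(t+u),t+u)$. Translating $x$ by $-R(t)$ and applying Cauchy--Schwarz gives
\[
 |\E_{x,t}\Theta(x,t)g(x+R(t))|^2\le\E_{u,x,t}\Theta(x,t)\overline{\Theta(\tau_{R,u}(x,t))}.
\]
Call this a step with \emph{pivot} $R$. In the $l$th step the new variable is $u=h_l$. The functions and polynomials may then depend on $h_1,\dots,h_{l-1}$, over which we also average. A factor of $\Theta$ with shift $Q$ produces two factors, with shifts $Q$ and
\begin{equation}\label{eq:descendant}
 Q'(t)=Q(t)+(Q-R)(t+u)-(Q-R)(t).
\end{equation}
We call $Q$, and all shifts that arise from it in this way, \emph{descendants} of $Q$.

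We claim that a family of factors whose shifts differ by polynomials of degree at most $e$ in $t$ can be removed in $O(1)$ steps. Moreover, the pivots are descendants of these shifts, and differ from them by polynomials of degree at most $e$ in $t$. If $e=0$, the product of the factors is a function of $x+R(t)$ for any shift $R$ of the family, so one step suffices. If $e\ge1$, put two shifts in the same class when their difference has degree less than $e$ in $t$. Remove one class by induction on $e$, including the other factors in $\Theta$. In \eqref{eq:descendant}, $Q-R$ always has degree at most $e$ in $t$, so $Q'$ lies in the class of $Q$. The number of classes has therefore dropped by one. Repeating this proves the claim.

Apply the claim to the given family, and let $R_1,\dots,R_n$ be the pivots. Define $S_\omega$ by
\[
 \tau_{R_1,h_1}^{\omega_1}\circ\dots\circ\tau_{R_n,h_n}^{\omega_n}(x,t)=(x+S_\omega(t,h),t+\omega\cdot h).
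\]
This gives the inequality and the stated form of $S_\omega$. Each $R_l$ descends from some $Q_{i_l}$, and equals it when $h_1=\dots=h_{l-1}=0$. Since $\tau_{R,0}$ is the identity, \eqref{eq:axis} follows.
\end{proof}

\begin{lemma}\label{lem:weak}
Let $f_0$ be invariant under a subspace $N$, and let $Q_1,\dots,Q_\ell$ be nonconstant modulo $N$, where $\ell\ge1$. There are $O(1)$ subspaces $N_1,\dots,N_n\supsetneq N$, which may depend on the functions, such that
\[
 \Bigl|\E_{x,t}f_0(x)\prod_{j=1}^\ell f_j(x+Q_j(t))\Bigr|\lesssim\|f_0\|_{N_1,\dots,N_n}.
\]
\end{lemma}

\begin{proof}
On all but a proportion $O(1/p)$ of the affine lines in $T$, every $Q_j$ stays nonconstant modulo $N$. By averaging we may assume that $T=\F_p$. We induct on the largest degree $e$ of a $Q_j$ modulo $N$. Use Lemma~\ref{lem:pet} to remove the factors of degree $e$, taking for $\Theta$ the product of $f_0$ and the remaining factors. Modulo $N$, each $S_\omega$ has total degree at most $e$ and vanishes at $h=0$. Its degree in $t$ is therefore less than $e$.

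If $e=1$, then $\Theta=f_0$. By \eqref{eq:axis}, $S_\omega\equiv\sum_l\omega_lh_lu_l\pmod N$ for some vectors $u_l\notin N$. The upper bound in Lemma~\ref{lem:pet} is then $\|f_0\|_{N_1,\dots,N_n}^{2^n}$ with $N_l=N+\langle u_l\rangle$.

If $e\ge2$, that upper bound is the average of $f_0(x)$ times factors with shifts $S_\omega(t,h)$, where $\omega\ne0$, and $S_\omega(t,h)+Q_j(t+\omega\cdot h)$, where $Q_j$ was not removed. Modulo $N$ these have degree less than $e$ in $t$. They also depend on $t$ modulo $N$: use \eqref{eq:axis} for the first kind, and set $h=0$ for the second. Thus they are nonconstant modulo $N$ for all but a proportion $O(1/p)$ of the $h$. Fix such an $h$ for which the average is largest in modulus, and apply the induction hypothesis.
\end{proof}

\subsection{Control along prescribed subspaces}
Fix a nonempty list $\cF$ of subspaces. Call a polynomial $Q$ \emph{rich} if $V(Q)$ contains a member of $\cF$. The estimate \cite[Proposition~4.3]{Kuca} gives control along leading coefficients, whereas we need the whole spaces $V(Q)$.

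\begin{lemma}\label{lem:rich}
If $Q_1,\dots,Q_\ell$ are rich and $\ell\ge1$, then for some $s=O(1)$,
\[
 \Bigl|\E_{x,t}f_0(x)\prod_{j=1}^\ell f_j(x+Q_j(t))\Bigr|\lesssim\|f_0\|_{\cF^{\times s}}.
\]
\end{lemma}

\begin{proof}
We prove this for $N$-invariant $f_0$ by downward induction on $\dim N$, for all $T$ and all rich families at once. The lemma is the case $N=0$. If $N$ contains a member $V$ of $\cF$, then the left side is at most $\|f_0\|_2=\|f_0\|_V\le\|f_0\|_\cF$. This covers $N=G$. Otherwise every rich polynomial is nonconstant modulo $N$.

Apply Lemma~\ref{lem:pet} with $\Theta=f_0$. By \eqref{eq:axis}, $S_\omega-S_{\omega'}$ is a rich polynomial in $z=(t,h)$ whenever $\omega\ne\omega'$. It therefore suffices to prove
\begin{equation}\label{eq:allpairs}
 \Bigl|\E_{x,z}\prod_{i=0}^Kg_i(x+S_i(z))\Bigr|\lesssim\|g_0\|_{\cF^{\times O(1)}}
\end{equation}
when all the $g_i$ are $N$-invariant and all the differences $S_i-S_{i'}$ with $i\ne i'$ are rich.

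We induct on $K$, the case $K=0$ being trivial. Let $D(x)=\E_z\prod_{i<K}g_i(x+S_i(z)-S_K(z))$. This function is $N$-invariant, and the left side of \eqref{eq:allpairs} is at most $\|D\|_2$. Expanding one copy of $D$ in $\E\overline DD$ and applying Lemma~\ref{lem:weak}, we find
\[
 \|D\|_2\lesssim\|D\|_{N_1,\dots,N_n}\qquad\text{with all }N_l\supsetneq N.
\]
Now use Lemma~\ref{lem:exchange} with $\cE=(N_l)$. The functions $U_{h,h'}$ are $N_l$-invariant, so the induction hypothesis for $N_l$ applies to the averages in \eqref{eq:ex1}. For any list $\cB$ this gives
\[
 \|D\|_{\cB,N_l}\lesssim\E_{h,h'}\|U_{h,h'}\|_{\cF^{\times s}}\lesssim\|D\|_{\cB,\cF^{\times s}}.
\]
Replacing each $N_l$ in turn, we obtain $\|D\|_2\lesssim\|D\|_{\cF^{\times ns}}$. Finally, Lemma~\ref{lem:cs}(2) with $u_h=1$ and the induction hypothesis for $K-1$ give
\[
 \|D\|_{\cF^{\times ns}}\lesssim\E_{h\in\cF^{\times ns}}\Bigl|\E_{x,z}\prod_{i<K}\Delta_hg_i(x+S_i(z))\Bigr|
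 \lesssim\E_{h\in\cF^{\times ns}}\|\Delta_hg_0\|_{\cF^{\times O(1)}}.
\]
By \eqref{eq:recursion}, this proves \eqref{eq:allpairs}.
\end{proof}

\begin{lemma}[Separation]\label{lem:cut}
Let $I$ and $I'$ be disjoint and nonempty, and suppose that $Q_j-Q_i$ is rich for all $i\in I$ and $j\in I'$. Then for some $s=O(1)$,
\[
 \Bigl|\E_{x,t}\prod_{i\in I\cup I'}f_i(x+Q_i(t))\Bigr|\lesssim\E_{y\in\cF^{\times s}}\E_{x,t}\prod_{j\in I'}\Delta_yf_j(x+Q_j(t)).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pet} with $\Theta(x,t)=\prod_{j\in I'}f_j(x+Q_j(t))$. For fixed $t$, the resulting average over $x$ and $h$ contains $\Theta(x,t)$ and factors with shifts
\[
 h\mapsto S_\omega(t,h)+Q_j(t+\omega\cdot h)\qquad(\omega\ne0,\ j\in I').
\]
Choose $l$ with $\omega_l=1$, and set the other components of $h$ to zero. By \eqref{eq:axis}, the shift becomes $(Q_j-Q_{i_l})(t+h_l)$ plus a constant. So all these shifts are rich, and by Lemma~\ref{lem:rich} the left side is $\lesssim\E_t\|\Theta(\cdot,t)\|_{\cF^{\times s}}$. The right side equals $\E_t\|\Theta(\cdot,t)\|_{\cF^{\times s}}^{2^{s|\cF|}}$, so H\"older's inequality finishes the proof.
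\end{proof}

\subsection{Proof of Proposition \ref{prop:initial}}
The required bound does not involve $w$. By convexity, applied separately for each $x$, we may assume that every $w(x,\cdot)$ is a product of dual functions. Then \eqref{eq:weightcount} gives
\[
 \Lambda_J(w;f)=\E_{x,y,t}\prod_{b',l}g_{b',l}(x,y+\kappa_{b',l}q(t))\prod_{i\in J}f_i(x+\iota_iq(t)),
\]
which is an unweighted count on $G\oplus Y$.

Let $\cF$ consist of the spaces $V_i$ and $(\iota_i-\kappa_{b,l})H$ for $i\in J_b$ and $0\le l\le a_b$. Recall that the values of $q$ span $H$. For $i\in J_b$, the difference $Q$ between $\iota_iq$ and a shift belonging to a block $b'\ne b$ therefore has $V(Q)\supset V_i$. The difference $Q=\iota_iq-\kappa_{b,l}q$ has $V(Q)=(\iota_i-\kappa_{b,l})H$. Hence Lemma~\ref{lem:cut} applies with $I'=J_b$. The functions $f_i$ do not depend on $y$, so differentiating them along $(\iota_i-\kappa_{b,l})H$ is the same as differentiating along $V_i$. We obtain
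\begin{equation}\label{eq:separated}
 |\Lambda_J(w;f)|\lesssim\E_{h\in\cB}\E_{x,t}\prod_{i\in J_b}\Delta_hf_i(x+\iota_iq(t)),
\end{equation}
where $\cB$ is a list of $O(1)$ spaces $V_i$ with $i\in J_b$.

Let $j\in J_b$. If $J_b=\{j\}$, the right side of \eqref{eq:separated} is a power of $\|f_j\|_\cB$, and we are done. Otherwise translate $x$ by $-\iota_jq(t)$. The inner average is then a count as in \eqref{eq:lift} for the proper subset $J_b\setminus\{j\}$ of $J$, with $L_i=\iota_i-\iota_j$. We may thus replace $q(t)$ by a uniform $v\in H$, at a cost $\lesssim0$. Now \eqref{eq:corner} and \eqref{eq:recursion} give $|\Lambda_J(w;f)|\lesssim\|f_j\|_{\cB,\cH_j}$. \qed

\section{Counting with a dual factor}\label{sec:dual}

In this section $j\in J_b$ is fixed. The following decomposition relies on each $V_{ij}$ occurring only once in $\cH_j$.

\begin{lemma}\label{lem:split}
Every function in $\sD(\cH_j,V_j)$ is a convex combination of products $U\prod_{i\in J_b\setminus\{j\}}g_i$, where $U\in\sD(V_j^{\times(a_b+2)})$ and each $g_i$ is $1$-bounded and $V_{ij}$-invariant.
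\end{lemma}

\begin{proof}
It suffices to treat a function
\[
 x\mapsto\E_{h\in V_j^{a_b+2}}\E_{y_i\in V_{ij}}\prod_{(\omega,\omega')\ne0}g_{\omega,\omega'}\Bigl(x+\omega\cdot h+\sum_i\omega_i'y_i\Bigr),
\]
where $i$ runs over $J_b\setminus\{j\}$. The map $\pi_i(x)=(\iota_i-\iota_j)x_i$ projects $G$ onto $V_{ij}$. It vanishes on $V_j$, and on $V_{i'j}$ for $i'\ne i$. Replace each $y_i$ by $y_i-\pi_i(x)$, and then fix the $y_i$. Since $\pi_i$ vanishes on $V_j$, the factor indexed by $(\omega,\omega')$ becomes $\tilde g_{\omega,\omega'}(x+\omega\cdot h)$, where
\[
 \tilde g_{\omega,\omega'}(x)=g_{\omega,\omega'}\Bigl(x+\sum_i\omega_i'(y_i-\pi_i(x))\Bigr).
\]
The average over $h$ of the product of the factors with $\omega\ne0$ is the function $U$. A factor with $\omega=0$ has $\omega'_i=1$ for some $i$, and is then $V_{ij}$-invariant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
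By Lemma~\ref{lem:split} we may assume that $f_j=U\prod_ig_i$. For all $x$ and $v$,
\[
 f_j(x+\iota_jv)=U(x+\iota_jv)\prod_{i\in J_b\setminus\{j\}}g_i(x+\iota_iv).
\]
For each $x$, the function $v_b\mapsto U(x+\iota_jv)$ is a convex combination of dual functions of degree $a_b+1$. Hence $w'(x,v)=w(x,v)U(x+\iota_jv)$ is a weight for $J\setminus\{j\}$. Put $f'_i=f_ig_i$ for $i\in J_b\setminus\{j\}$, and $f_i'=f_i$ for $i\in J\setminus J_b$. Then $\Lambda_J(w;f)=\Lambda_{J\setminus\{j\}}(w';f')$ and $M_J(w;f)=M_{J\setminus\{j\}}(w';f')$, so the induction hypothesis applies.
\end{proof}

\section{Degree lowering and completion of the induction}\label{sec:lower}

\subsection{Proof of Proposition \ref{prop:lower}}
Fix $b$ with $J_b\ne\emptyset$. Call a list $\cB$ \emph{good} if, for all $w$ and $f$ and every $j\in J_b$,
\begin{equation}\label{eq:good}
 \|D_j\|_2\lesssim\|D_j\|_{\cB,\cH_j}.
\end{equation}
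If $|\Lambda_J(w;f)|\lesssim\|f_j\|_{\cB,\cH_j}$ for all $w$ and $f$, then \eqref{eq:good} holds for that $j$, as we see by taking $f_j=\overline{D_j}$. So the list in Proposition~\ref{prop:initial} is good. We want the empty list to be good. It is enough to show that if $(\cB,V_i)$ is good and $i\in J_b$, then $\cB$ is good.

Apply Lemma~\ref{lem:exchange} to $D_i$, with $z=t$ and $\cE=(\cH_i,V_i)$. Let $f^{h,h'}$ be the tuple with $U_{h,h'}$ in position $i$ and $\Delta_{h-h'}f_j$ in every other position $j$. Using the goodness of $(\cB,V_i)$, then \eqref{eq:ex1}, and then Proposition~\ref{prop:dual}, we get
\[
 \|D_i\|_2\lesssim\|D_i\|_{\cB,\cH_i,V_i}\lesssim\E_{h,h'\in\cB}|\Lambda_J(\Delta_{h-h'}w;f^{h,h'})|
 \lesssim\E_{h,h'\in\cB}|M_J(\Delta_{h-h'}w;f^{h,h'})|.
\]
We estimate the last expression by Lemma~\ref{lem:linear} in two ways. At position $i$, together with \eqref{eq:ex2}, this gives
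\[
 \|D_i\|_2\lesssim\E_{h,h'}\|U_{h,h'}\|_{\cH_i}\lesssim\|D_i\|_{\cB,\cH_i},
\]
which is \eqref{eq:good} for $i$. At a position $j\in J_b\setminus\{i\}$ it gives
\[
 |\Lambda_J(w;f)|\le\|D_i\|_2\lesssim\E_{h\in\cB}\|\Delta_hf_j\|_{\cH_j}\le\|f_j\|_{\cB,\cH_j},
\]
which implies \eqref{eq:good} for $j$. Thus $\cB$ is good. \qed

\subsection{Proof of Theorem \ref{thm:weighted}}
Fix $i\in J$, and let $f^*$ be obtained from $f$ by replacing $f_i$ with $\cD_{\cH_i}D_i$. This function lies in $\sD(\cH_i)\subset\sD(\cH_i,V_i)$. Propositions~\ref{prop:lower} and~\ref{prop:dual} give
\begin{equation}\label{eq:detect}
 |\Lambda_J(w;f)|\le\|D_i\|_2\lesssim\|D_i\|_{\cH_i}^{2^{|\cH_i|}}=\Lambda_J(w;f^*)\lesssim|M_J(w;f^*)|.
\end{equation}

Suppose first that $J$ contains some $j\ne i$. By \eqref{eq:detect} and Lemma~\ref{lem:linear}, both $|\Lambda_J(w;f)|$ and $|M_J(w;f)|$ are $\lesssim\|f_j\|_{\cH_j}$. Write
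\[
 \Lambda_J(w;f)-M_J(w;f)=2\,\E_xf_j(x)E(x),
\]
where $E$ is $1$-bounded and does not depend on $f_j$. Substituting $\overline E$ for $f_j$ shows that $\|E\|_2\lesssim\|E\|_{\cH_j}$. Substituting $\cD_{\cH_j}E$ for $f_j$ and using Proposition~\ref{prop:dual} shows that $\|E\|_{\cH_j}\lesssim0$. Hence $|\Lambda_J(w;f)-M_J(w;f)|\le2\|E\|_2\lesssim0$.

Now suppose that $J=\{i\}$. The function $w_0(x,v)=\E_{u\in H}w(x-\iota_iu,v+u)$ is a weight for $J$, and it depends only on $x+\iota_iv$. For every $f$ we therefore have
\[
 \Lambda_J(w_0;f)=M_J(w_0;f)=M_J(w;f).
\]
The weight $w_1=(w-w_0)/2$ satisfies $M_J(w_1;\cdot)=0$, so \eqref{eq:detect} for $w_1$ gives
\[
 |\Lambda_J(w;f)-M_J(w;f)|=2|\Lambda_J(w_1;f)|\lesssim0.
\]
This completes the induction, and with it the proof of Theorem~\ref{thm:equiv}. \qed

\section{Equidistribution of the curve}\label{sec:nil}

We now prove Proposition~\ref{prop:eta}, assuming \eqref{eq:indep}. For a function $\psi$ on $H$, write
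\[
 \nu(\psi)=\E_t\psi(q(t))-\E_v\psi(v).
\]

\subsection{The power-saving case}
A dual function of degree one has Fourier coefficients $\hat g_{10}(\xi)\hat g_{01}(\xi)\hat g_{11}(-\xi)$, whose moduli sum to at most $1$. For a block of size one we may thus take $\chi_b$ to be a character. If all blocks have size one, Weil's bound \cite{Weil} and \eqref{eq:indep} give $\eta(q)\le dp^{-1/2}$.

Suppose that there is one further block, say with $q_1(t)=t$. If all the characters are trivial, then $\nu$ vanishes on the product. Otherwise we must bound $\E_t\chi_1(t)e_p(Q(t))$, where $m_1<\deg Q\le d$ by \eqref{eq:indep}. By Lemma~\ref{lem:dualclass} and Weyl differencing, its modulus is at most $\|e_p(Q)\|_{U^{m_1+1}}\le\|e_p(Q)\|_{U^{\deg Q}}\ll p^{-c}$.

\subsection{Quoted results on nilsequences}
In the rest of this section $G$ denotes a connected, simply connected nilpotent Lie group, with a filtration $G=G_0=G_1\supset G_2\supset\cdots$, a lattice $\Gamma$, and lower central series $G_{(\sigma)}$. Complexity, Mal'cev bases and Lipschitz norms are as in \cite{GT,LSS}. Horizontal characters are homomorphisms $G\to\R$ that map $\Gamma$ into $\Z$. Polynomial sequences $g:\Z^n\to G$ are the maps with $\log g(v)=\sum_\alpha X_\alpha v^\alpha$ and $X_\alpha\in\log G_{|\alpha|}$, and they form a group. We call $g$ \emph{periodic} if $g(v)\Gamma$ depends only on $v$ modulo $p$.

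\begin{theorem}[{\cite[Theorem~1.2]{LSS}}]\label{thm:lss}
Let $0<\delta<1/10$, and let $f:\{1,\dots,N\}\to\C$ be $1$-bounded with $\|f\|_{U^{s+1}[N]}\ge\delta$. Then $|\E_nf(n)F(g(n)\Gamma)|\ge1/M$ for a nilsequence of degree $s$ and dimension at most $\log^{O_s(1)}(1/\delta)$, whose complexity and Lipschitz norm are at most $M=\exp(\log^{O_s(1)}(1/\delta))$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{LengPer}}]\label{thm:leng}
Let $0<\delta<1/10$. Let $G/\Gamma$ have step $\sigma$, degree $O(1)$, dimension $D$ and complexity at most $M$, and let $g:\Z\to G$ be periodic. Let $F$ have Lipschitz norm at most $1$ and a nonzero $G_{(\sigma)}$-vertical frequency $\xi$ with $|\xi|\le M/\delta$. Suppose that $|\E_{t\in\F_p}F(g(t)\Gamma)|\ge\delta$, and put $M'=(M/\delta)^{O(D^{O(1)})}$. Then either $p\ll M'$, or there are at most $D$ horizontal characters $\theta_i$ of size at most $M'$ such that each $\theta_i\circ g$ is constant modulo $1$, and $\xi$ vanishes on every commutator of $\sigma$ elements of $\bigcap_i\ker\theta_i$.
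\end{theorem}

Suppose that $\eta(q)>\delta$, where $0<\delta<1/10$. Call a quantity \emph{moderate} if it is at most $\exp(\log^{O(1)}(1/\delta))$, and \emph{large} if its reciprocal is moderate. Call a nilsequence moderate if it has dimension at most $\log^{O(1)}(1/\delta)$ and moderate complexity and Lipschitz norm. We must show that $p$ is moderate.

We use the following routine operations, which are quantified in \cite[Appendices~A and~B]{Leng}: taking products, passing to $M$-rational subgroups and quotients, translating by elements of size at most $M$, building a Mal'cev basis from an $M$-rational weak basis, and expanding into vertical characters with error $1/M$. In dimension $D$ and complexity $M$, each costs at most $M^{O(D^{O(1)})}$. So a bounded number of them preserve moderateness.

\subsection{A periodic inverse theorem}
The next lemma uses the construction of Manners \cite{MannersPer} in several variables.

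\begin{lemma}\label{lem:periodic}
Let $n$ and $s\ge1$ be bounded. If $f:\F_p^n\to\C$ is $1$-bounded and $\|f\|_{U^{s+1}}$ is large, then $|\E f\psi|$ is large for some $1$-bounded, moderate, periodic nilsequence $\psi$ of degree $s$.
\end{lemma}

\begin{proof}
Identify $\F_p^n$ with $\{0,\dots,p-1\}^n$, and fix a nonzero Lipschitz function $\rho:\R^n\to[0,1]$ supported in $[1/3,2/3]^n$. The translates of $v\mapsto\rho(v/p)$ on $\F_p^n$ average to a constant $\gg1$. By the triangle inequality, after translating $f$ we may assume that $f(v)\rho(v/p)$ has large $U^{s+1}$-norm. On the support of this function, $v\mapsto\sum_iv_i(2p)^{i-1}$ is a Freiman isomorphism from a subset of $\F_p^n$ into $\{1,\dots,(2p)^n\}$. Theorem~\ref{thm:lss} therefore gives a moderate nilsequence of degree $s$ on $\Z^n$ for which $|\E_vf(v)\rho(v/p)F(g(v)\Gamma)|$ is large. We will write $\rho(v/p)F(g(v)\Gamma)$ as a periodic nilsequence.

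For $i\ge0$, let $\cP_i$ be the group of maps $\phi:\R^n\to G$ with $\log\phi(u)=\sum_\alpha X_\alpha u^\alpha$ and $X_\alpha\in\log G_{|\alpha|+i}$. Let $\cP_\Z\subset\cP_0$ consist of the maps with $\phi(\Z^n)\subset\Gamma$. These are the ordered products $\prod_\alpha\gamma_\alpha^{\binom u\alpha}$ with $\gamma_\alpha\in\Gamma\cap G_{|\alpha|}$. Form the semidirect product with $\R^n=\{T^u\}$ in which $\phi T^u=T^u\phi(\cdot+u)$. We have $[\cP_i,\cP_j]\subset\cP_{i+j}$, $[T^u,\cP_i]\subset\cP_{i+1}$ and $\cP_{s+1}=\{1\}$. Hence
\[
 \tilde G=\R^n\ltimes\cP_1,\qquad\tilde G_i=\cP_i\quad(i\ge2),\qquad\tilde\Gamma=\Z^n\ltimes(\cP_1\cap\cP_\Z)
\]
define a nilmanifold of degree $s$ and dimension $O(1+\dim G)$. Take the standard basis of $\R^n$ together with the elements $Xu^\alpha$, where $X$ runs over the Mal'cev basis vectors in $\log G_{|\alpha|+1}$. By the Baker--Campbell--Hausdorff formula this is a weak basis of moderate height, so $\tilde G/\tilde\Gamma$ has moderate complexity.

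Reducing Taylor coefficients successively modulo $\Gamma$, write $g(pu)=\beta(u)\gamma(u)$, where $\gamma\in\cP_\Z$ and $\beta\in\cP_0$ has moderate coefficients. Put
\[
 \tilde g(v)=\gamma T^{v/p}\gamma^{-1}=T^{v/p}\,\gamma(\cdot+v/p)\gamma^{-1}\in\tilde G.
\]
This homomorphism maps $p\Z^n$ into $\tilde\Gamma$, so it is a periodic polynomial sequence. Define
\[
 \tilde F(T^u\phi\tilde\Gamma)=\rho(u)F(\beta(u)\phi(0)\Gamma)\qquad(u\in[0,1)^n,\ \phi\in\cP_1).
\]
This is well defined, because $\phi$ is determined up to right multiplication by $\cP_1\cap\cP_\Z$. Its Lipschitz norm is moderate, because $\rho$ vanishes near the boundary of the cube and $(u,\phi)\mapsto\beta(u)\phi(0)$ is polynomial with moderate coefficients. Finally, $\tilde F(\tilde g(v)\tilde\Gamma)=\rho(v/p)F(g(v)\Gamma)$ for $v\in\{0,\dots,p-1\}^n$. Dividing by a moderate constant makes this nilsequence $1$-bounded.
\end{proof}

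\subsection{Lowering the step}

\begin{lemma}\label{lem:step}
For each $b$, let $g_b:\Z^{n_b}\to G^b$ be periodic, where $G^b/\Gamma^b$ has degree at most $m_b$. Put $G=\prod_bG^b$, $\Gamma=\prod_b\Gamma^b$ and $g(v)=(g_b(v_b))_b$. If $\psi(v)=F(g(v)\Gamma)$ is moderate and $|\nu(\psi)|$ is large, then $p$ is moderate.
\end{lemma}

\begin{proof}
We induct on the step $\sigma\le m$ of $G$. If $\sigma=0$, then $\psi$ is constant and $\nu(\psi)=0$, so let $\sigma\ge1$. Write $g(0)=\beta\gamma$, with $\beta$ of moderate size and $\gamma\in\Gamma$. Replacing $g$ by $\beta^{-1}g\gamma^{-1}$ and translating $F$, we may assume that $g(0)=1$. By Fourier expansion we may also assume that $F$ has a $G_{(\sigma)}$-vertical frequency $\xi$ of moderate size. If $\xi=0$, pass to $\prod_bG^b/G^b_{(\sigma)}$ and use the induction hypothesis.

Let $\xi\ne0$. Since $\E_v\psi(v)=\E_{y\in H}\E_t\psi(y+q(t))$, there is $y\in H$ such that $|\E_t\psi(y+q(t))|$ is large. Lift $y+q(t)$ to a polynomial with integer coefficients and degree at most $d$. Its composition with $g$ is a periodic polynomial sequence for the filtration $(G_{\lceil i/d\rceil})_i$. Unless $p$ is moderate, Theorem~\ref{thm:leng} provides horizontal characters $\theta_i$ of moderate size. Write $\theta_i=\sum_b\theta_{i,b}$, where $\theta_{i,b}$ is a horizontal character of $G^b$.

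Modulo $1$, the function $\theta_{i,b}\circ g_b$ is a polynomial map $H_b\to\R/\Z$ of degree at most $m_b<p$ that vanishes at $0$. It therefore equals $R_{i,b}/p$ for a polynomial $R_{i,b}$ over $\F_p$ of degree at most $m_b$. (Its top derivative is a symmetric multilinear form with values in $p^{-1}\Z/\Z$; subtract the corresponding polynomial and induct on the degree.) By the choice of $\theta_i$, the polynomial $\sum_bR_{i,b}(y_b+q_b(t))$, whose degree is less than $p$, is constant. Applying \eqref{eq:indep} to $R_{i,b}(y_b+\cdot)-R_{i,b}(y_b)$ shows that each $R_{i,b}$ is constant, and hence zero. Thus every $\theta_{i,b}\circ g_b$ is integer-valued.

Fix $b$, and let $\theta=(\theta_{i,b})_i:G^b\to\R^\ell$. Then
\[
 \theta(g_b(v))=\sum_{1\le|\alpha|\le m_b}c_\alpha\binom v\alpha,\qquad c_\alpha\in\Z^\ell\cap\theta(G^b_{|\alpha|}).
\]
By Cramer's rule, there are a moderate integer $K\ge1$ and elements $\gamma_\alpha\in\Gamma^b\cap G^b_{|\alpha|}$ with $\theta(\gamma_\alpha)=Kc_\alpha$. We may assume that $p>m!K$. Choose a multiple $K'$ of $m!K$ with $K'\equiv1\pmod p$. The polynomials $K^{-1}\binom{K'v}\alpha$ are integer-valued, so
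\[
 g_b'(v)=g_b(K'v)\prod_\alpha\gamma_\alpha^{-K^{-1}\binom{K'v}\alpha}
\]
is a polynomial sequence with $g_b'(v)\Gamma^b=g_b(v)\Gamma^b$. It takes values in $A^b=\ker\theta$, which is a rational subgroup of moderate height. We give $A^b$ the induced filtration, of degree at most $m_b$.

Since $\prod_bA^b\subset\bigcap_i\ker\theta_i$, the frequency $\xi$ vanishes on $\prod_bA^b_{(\sigma)}$. So $\psi$ is a moderate periodic nilsequence on $\prod_bA^b/A^b_{(\sigma)}$. This group has step less than $\sigma$, and the induction hypothesis applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:eta}}
Choose dual functions
\[
 \chi_b(v)=\E_{h\in H_b^{m_b+1}}\prod_{\omega\ne0}g_{b,\omega}(v+\omega\cdot h)
\]
with $|\nu(\prod_b\chi_b)|\ge\delta$. For every $\omega\ne0$ and every $v$ we have
\begin{equation}\label{eq:pointwise}
 |\chi_b(v)|\le\|g_{b,\omega}\|_{U^{m_b+1}}.
\end{equation}
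To see this, fix $l_0$ with $\omega_{l_0}=1$, and introduce variables $z_l\in H_b$. If $\omega_l=1$, add $z_l$ to $h_l$. If $\omega_l=0$, add $z_l$ to $h_{l_0}$ and subtract it from $h_l$. The argument of $g_{b,\omega}$ moves by $\sum_lz_l$, while every other factor is independent of some $z_l$. Cauchy--Schwarz in each $z_l$ gives \eqref{eq:pointwise}.

Fix $(b,\omega)$. Since $v+\omega\cdot h$ is uniformly distributed for each $v$, we can write $\nu(\prod_{b'}\chi_{b'})=2\E g_{b,\omega}E$, where $E$ is $1$-bounded and does not depend on $g_{b,\omega}$. Then $\|E\|_2\ge\delta/2$. Substituting $\overline E$ for $g_{b,\omega}$ and using \eqref{eq:pointwise} gives $\|E\|_{U^{m_b+1}}\ge\delta^2/4$. By Lemma~\ref{lem:periodic}, we can replace $g_{b,\omega}$ by a moderate periodic nilsequence of degree $m_b$ while $|\nu|$ stays large.

Do this for each of the $O(1)$ pairs $(b,\omega)$ in turn, and then fix the variables $h$ by averaging. The resulting function on $H$ satisfies the hypotheses of Lemma~\ref{lem:step}. Hence $p\le\exp(\log^{O(1)}(1/\delta))$ whenever $\eta(q)>\delta$, and so $\eta(q)\ll\exp(-(\log p)^c)$. This proves Proposition~\ref{prop:eta} and Theorem~\ref{thm:main}. \qed

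\section{The density bound and the example}\label{sec:last}

\subsection{Proof of Corollary \ref{cor:sz}}
We use Varnavides' averaging argument. Put $\lambda=\delta/(8mN^{s+1})$, and note that $p>N$. For each $b$, let $B_b$ be the set of $x\in A$ with $\E_{v\in H_b}\prod_{i\in I_b}1_A(x+L_iv)<\lambda$.

Suppose that $B_b$ has density at least $\delta/(2m)$. List the maps of the block as $L_1',\dots,L_s'$, adding zero maps if necessary. For random $x$ and $v$, the set of $y\in\{1,\dots,N\}^s$ with $x+\sum_iy_iL_i'v\in B_b$ has density at least $\delta/(4m)$ with probability at least $\delta/(4m)$. It then contains a corner. There are at most $2N^{s+1}$ corners, so some corner, with base $y$ and side $n$, occurs with probability at least $\lambda$. The pair $(x+\sum_iy_iL_i'v,nv)$ is uniformly distributed, so this contradicts the definition of $B_b$.

Thus at least half of $A$ lies outside $\bigcup_bB_b$, and $M_P(1_A,\dots,1_A)\ge\delta\lambda^r/2$. A single point contains no corner, so $\delta/(4m)>N^{-s}$, and therefore $M_P\ge N^{-O(1)}$. Now apply Theorem~\ref{thm:main}. \qed

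\subsection{Proof of Proposition \ref{prop:example}}
Manners \cite{MannersOne} showed that bracket quadratics can spoil uniformity in the coefficients for systems of linear forms. Our example is in the same spirit, and uses formal differentiation of expansions in base $a$.

Let $n=\lfloor\sqrt{\log p}\rfloor$ and $a=\lfloor p^{1/(n+1)}\rfloor$. For $v=(u,u',w,w')\in H=\F_p^4$, let $(u_i,w_i)$, $1\le i\le4$, be the pairs
\[
 (u,w),\quad(u',w'),\quad(u+u',w+w'),\quad(u+au',w+aw').
\]
We work in $(\F_p^2)^4$. The twelve shifts $L_1v,\dots,L_{12}v$ are $(u_i,0)$, $(0,w_i)$ and $(u_i,w_i)$, placed in the $i$th plane. Put $L_0=0$, and take
\[
 q(t)=(t,t^{100},t^{10000},t^{10099}).
\]
The form $Z=uw'-u'w$ vanishes on this curve.

\emph{Transferability.} Suppose that $\Phi(x,v)=\sum_{i=0}^{12}Q_i(x+L_iv)$ is nonzero and $\Phi(x,q(t))=0$, where $\deg Q_i<p$. Differentiating in $x$, we may assume that $\Phi$ is nonzero and independent of $x$. For any $v_0,\dots,v_{12}$, the product of the derivatives in the directions $(-L_iv_i,v_i)$ annihilates $\Phi$. Hence $\deg\Phi\le12$.

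The monomials $u^i(u')^jw^k(w')^l$ with $il=0$ and degree at most $12$ restrict to distinct powers of $t$, namely those with exponents $(i-l)+100(j+l)+10^4(k+l)$. It follows that $\Phi=ZS$ with $\deg S\le10$. Setting $x=0$ shows that $\Phi$ is a sum of polynomials in the separate pairs $(u_i,w_i)$. So $\Phi$ is annihilated by $\Omega=\partial_u\partial_{w'}-\partial_{u'}\partial_w$. Over $\R$, the operator $\Omega$ is adjoint to multiplication by $Z$ for the inner product $\langle S,S'\rangle=(S(\partial)S')(0)$. Thus $S\mapsto\Omega(ZS)$ is injective, and in degrees at most $10$ it remains injective modulo every large prime. This gives $\Phi=0$, a contradiction.

\emph{The functions.} A residue modulo $p$ has at most one expansion $z=\sum_{j=0}^nz_ja^j$ with integers $|z_j|<a/4$. For such $z$ put $\dot z=\sum_jjz_ja^{j-1}$. Let $A$ be the set of $z$ with $z_n=0$ and $0\le z_j<a/10$ for all $j$. Its density $\alpha$ is at least $(a/10)^n/p\ge\exp(-5\sqrt{\log p})$. For $w,w'\in A-A$ we have
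\[
 \dot w_3=\dot w_1+\dot w_2,\qquad\dot w_4=\dot w_1+a\dot w_2+w'.
\]
With $(c_i)=(a-1,a-a^2,-a,1)$ and $(c_i')=(1,1-2a,-1,0)$, it follows that
\[
 \sum_{i=1}^4u_i(2c_i\dot w_i+c_i'w_i)=2(u+au')w'-(uw'+u'w)-2au'w'=Z.
\]
Put $\phi_i(y,z)=1_A(z)e_p(y(2c_i\dot z+c_i'z))$ and $\rho(w)=\E_z1_A(z)1_A(z+w)$. Then
\[
 \E_{y,z}\phi_i(y,z)\overline{\phi_i(y+u_i,z)}\,\overline{\phi_i(y,z+w_i)}\phi_i(y+u_i,z+w_i)=\rho(w_i)e_p\bigl(u_i(2c_i\dot w_i+c_i'w_i)\bigr).
\]
Let $f_0=\phi_1\otimes\dots\otimes\phi_4$, and attach $\overline{\phi_i},\overline{\phi_i},\phi_i$ to the three shifts in the $i$th plane. We obtain
\[
 \E_x\prod_{j=0}^{12}f_j(x+L_jv)=e_p(Z)\prod_{i=1}^4\rho(w_i).
\]
The average over $u$ and $u'$ vanishes unless $w=w'=0$, so $|M_P|\le p^{-2}$. On the curve we have $Z=0$. The Fourier coefficients of $\rho$ are nonnegative and sum to $\alpha\le1$, and $\hat\rho(0)=\alpha^2$. Weil's bound therefore gives $\Lambda_P\ge\alpha^8-O(p^{-1/2})$. Since $\alpha^8\ge\exp(-40\sqrt{\log p})$, the proposition follows. \qed

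\end{document}
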